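\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{Definition}{Definition}
\newtheorem{Protocol}{Protocol}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\biboptions{compress}

\begin{document}
\begin{frontmatter}
\title{Loss-tolerant oblivious transfer and optimal bit commitment with weak coherent pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that weak coherent pulses, linear optics and threshold detectors can reproduce the security of any finite two-party quantum protocol with classical inputs and outputs, at any channel loss and without quantum memory. Bit commitment and coin flipping therefore approach their optimal cheating probabilities $0.739$ and $1/\sqrt2$ with this apparatus. The general construction is inefficient. We also give short protocols that allow realistic loss and error, with cheating probability below $0.753$ for oblivious transfer and below $0.790$ for bit commitment and coin flipping.
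\end{abstract}
\end{frontmatter}

\section{Introduction}
Oblivious transfer (OT), bit commitment (BC) and coin flipping are the basic tasks of cryptography between mistrustful parties. In 1997, Mayers, Lo and Chau proved that quantum BC and OT cannot be made arbitrarily secure \cite{Mayers,LC,Lo}. Attention then turned to the smallest attainable cheating probability. With ideal apparatus it is $1/2$ for weak coin flipping \cite{Mochon}, $1/\sqrt2$ for strong coin flipping \cite{Kitaev,CK09}, and about $0.739$ for BC \cite{CK11}. For OT the value $3/4$ is attained \cite{CKS}, an average value near $0.74$ has been reported \cite{Amiri}, and the optimum is unknown.

Loss changes the problem, because a cheater can report an unfavourable signal as lost. Berl\'in et al.\ gave a loss-tolerant coin flipping protocol with cheating probability $0.9$ \cite{Berlin}. It was improved to $0.8975$ \cite{AMS}, to $0.859$ \cite{Chailloux}, and to $0.8536$ with entangled pairs \cite{Ma}. Sikora derived loss-tolerant OT with $0.9268$ \cite{Sikora}. Bozzio et al.\ reached about $0.81$ for coin flipping with a single photon, but not at arbitrary loss \cite{BCKD}. With weak coherent pulses the reported values are near $0.9$ \cite{Pappa,Vajner}, and multiphoton attacks on the detectors are a further danger \cite{Bozzio}. The best value compatible with loss was left open in \cite{AMS,Chailloux,Sikora}.

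In 2015, Song and Yang proposed OT and BC protocols with weak coherent pulses over a lossy and noisy channel \cite{SY}. They estimated cheating probabilities of order $10^{-5}$ by considering particular attacks. By the no-go theorem, these estimates cannot hold for all attacks. We keep their goal and their kind of apparatus, and prove bounds against all attacks.

In this paper, we first construct a random OT protocol, and then OT and BC protocols on top of it. Their cheating probabilities are below $0.753$ and $0.790$. The single-photon states and measurement are those of the XOR oblivious transfer of Stroh et al.\ \cite{Stroh}, and the optics is that of round-robin differential phase shift key distribution \cite{SYK}. Our contribution here is the commitment protocol and the analysis with loss and multiphoton signals. We then prove the main result, Theorem~\ref{main}: the same kind of apparatus can imitate any ideal protocol, so it attains the optimal values listed above. The new step is to obtain arbitrary joint measurements on an entangled state from single pulses and classical tests. We combine it with port-based teleportation \cite{IH,BK}, arranged in a tree as in \cite{Vaidman,Buhrman}, and with quantum authentication \cite{ABE,DNS}.

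\section{Conditions in practice}\label{cond}
The honest parties have the following apparatus.
\begin{enumerate}
\item Source. Alice emits coherent states in two or three time bins, with a uniformly random common phase and total mean photon number $\mu$ of her choice. Such a signal is a Poisson mixture of photon number states. It contains two or more photons with probability at most $\mu^2/2$.
\item Channel. Its transmittance is $\eta_C>0$. The parties also exchange classical messages without error.
\item Detection. Bob has adjustable linear optics and two threshold detectors. Both have efficiency $\eta_D>0$ and dark count probability $d$, whatever his setting. We write $\eta=\eta_C\eta_D$.
\end{enumerate}
Each party trusts only its own apparatus. We assume that it acts on the stated modes only and has no side channels. A malicious party has unlimited quantum memory and computing power, may replace the channel, and may send any number of photons.

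\section{Practical protocols}
\begin{Definition}[Cheating probabilities]
In OT, Alice has two messages and Bob chooses one of them, all inputs being uniform. $P_A$ is the largest probability that Alice guesses the choice, and $P_B$ the largest probability that Bob guesses both messages, without causing an abort. In BC, $P_{con}$ is the largest probability that the receiver guesses a uniform committed bit before the open phase. $P_{bind}$ is the largest probability that the committer successfully opens a uniform bit given to him after the commit phase.
\end{Definition}

\begin{Protocol}[$k$ random oblivious transfers]\label{p1}\
\begin{enumerate}
\item Alice sends $N$ signals of three time bins. For each she draws uniform signs $s\in\{\pm1\}^3$ and uses amplitude $s_j\sqrt{\mu/3}$ in bin $j$, up to the common phase.
\item For each signal Bob chooses two bins at random, discards the third, and interferes the two on a balanced beam splitter. If a detector fires, he records the indicated relative sign $x$. If both fire, he records a random sign.
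\item Bob announces the first $K$ signals for which a detector fired. The protocol aborts unless he announces exactly $K$ signals. Alice selects a uniformly random ordered list of $k$ distinct ones among them.
\item For each selected signal Bob has a choice bit $c$. He names one of his two bins $i$ at random, names the other $j_c$, and names the discarded bin $j_{1-c}$. He announces $(i,j_0,j_1)$. Alice sets $x_0=s_is_{j_0}$ and $x_1=s_is_{j_1}$.
\end{enumerate}
\end{Protocol}
In the absence of error, Bob's record is $x=x_c$.

\begin{Protocol}[One-out-of-two OT]\label{p2}
The parties run Protocol~\ref{p1} with $k=1$. Alice, whose messages are $m_0,m_1\in\{\pm1\}$, sends $m_0x_0$ and $m_1x_1$. Bob multiplies $m_cx_c$ by $x$.
\end{Protocol}

The next protocol splits the committed bit into pairs, as in \cite{SY}. Here it is Bob who commits, and he does so through his choice bits.

\begin{Protocol}[Bit commitment]\label{p3}\

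\noindent Commit phase: Bob draws $c$ uniformly from
\[
C_b=\{c\in\{0,1\}^6:\ c_1\oplus c_2=c_3\oplus c_4=c_5\oplus c_6=b\}.
\]
The parties run Protocol~\ref{p1} with $k=6$ and these choice bits.

\noindent Open phase: Bob announces $b$, $c$ and his six records. Alice accepts if $c\in C_b$ and every record equals the sign that she holds for the announced choice.
\end{Protocol}

To flip a coin, Bob commits to a random $b$, Alice announces a random $b'$, and Bob opens. The outcome is $b\oplus b'$, and the two cheating probabilities are at most $P_{con}$ and $P_{bind}$.

\section{Analysis on error rate}
The mean number of detected photons per honest signal is $\nu=2\eta\mu/3$. Some detector therefore fires with probability at least $p=1-e^{-\nu}$. If $Np>K$, the Chernoff bound shows that Step 3 aborts with probability at most
\begin{equation}\label{abort}
\exp\left[-(Np-K)^2/(2Np)\right].
\end{equation}
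Suppose a fraction $\varepsilon_0$ of the light leaves by the wrong port. The wrong detector fires with probability at most $d+\varepsilon_0\nu$, so a record is wrong with probability at most
\begin{equation}\label{err}
\varepsilon_1=(d+\varepsilon_0\nu)/p .
\end{equation}
Protocol~\ref{p2} errs with probability at most $\varepsilon_1$. An honest opening in Protocol~\ref{p3} is rejected with probability at most $6\varepsilon_1$.

\section{What a malicious party can obtain}
\subsection{Analysis on malicious Alice}\label{malA}
Before the open phase, Bob's messages depend only on $c$, on his coins, and on whether a detector fired. If the bins of a signal contain $n_1,n_2,n_3$ photons and he chooses $\{i,j\}$, a detector fires with probability
\[
w_{ij}=1-(1-d)^2(1-\eta_D)^{n_i+n_j}.
\]
The corresponding operator is diagonal in the photon numbers. We may thus suppose that all photon numbers are measured first and given to Alice, together with the list of signals that fired. Conditioned on these data, Bob's pairs for the selected signals are independent of each other and of Alice's quantum memory.

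For distinct bins $i,j,l$ we have $1-w_{ij}\ge(1-w_{il})(1-w_{jl})$, and hence $w_{ij}\le w_{il}+w_{jl}$. Order the three values as $w_1\ge w_2\ge w_3$, and let $w$ be their sum. Given $c$, the announcement $(i,j_0,j_1)$ has probability $w_{ij_c}/(2w)$. The statistical distance between the cases $c=0$ and $c=1$ is
\[
\frac{(w_1-w_2)+(w_2-w_3)+(w_1-w_3)}{2w}=\frac{w_1-w_3}{w}\le\frac12,
\]
where we used $w_1\le w_2+w_3$. The two distributions therefore have a common part of weight $1/2$. It follows that \emph{Alice's view can be generated from a copy of the choice bits in which each bit is erased independently with probability $1/2$.}

\subsection{Analysis on malicious Bob}\label{malB}
We give Bob the photon number of every signal. The expected number of multiphoton signals is at most $N\mu^2/2$, and each selected signal is uniform among the $K$ that he announces. So the probability that some selected signal is multiphoton is at most $k\Delta$, where
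\[
\Delta=N\mu^2/(2K).
\]
In that event we concede success to Bob.

For a single photon, Alice can equivalently prepare
\[
\frac1{\sqrt3}\sum_{j=1}^3\ket{\chi_j}\ket{j},\qquad
\ket{\chi_j}=\frac1{\sqrt8}\sum_{s}s_j\ket{s},
\]
send the second part, and measure $s$ only when she needs it. For a vacuum signal she prepares the same state and discards the second part. Her register stays in the span of the orthonormal vectors $\chi_j$, whatever Bob does or announces.

After Step 4, rename $\chi_i,\chi_{j_0},\chi_{j_1}$ as $\ket{*},\ket0,\ket1$. Multiplication by $s_js_l$ exchanges $\chi_j$ and $\chi_l$, and sends the third vector to one orthogonal to the span. Compressed to the span, the projectors onto the events $x_c=g$ and $(x_0,x_1)=(g_0,g_1)$ are therefore
\begin{align}
A_{c,g}&=\tfrac12\left(I+g\ket{*}\bra{c}+g\ket{c}\bra{*}\right),\label{one}\\
B_{g_0,g_1}&=\tfrac14\left(\ket{*}+g_0\ket0+g_1\ket1\right)\left(\bra{*}+g_0\bra0+g_1\bra1\right).\label{both}
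\end{align}

\section{Security}
\subsection{Oblivious transfer}
Section~\ref{malA} bounds $P_A$ directly. For Bob, the two ciphertexts are uniform and independent of $(x_0,x_1)$, so guessing both messages amounts to guessing $(x_0,x_1)$. Each operator in (\ref{both}) has norm $3/4$. Hence $\sum_gB_g\otimes E_g\le\frac34I$ for any measurement $\{E_g\}$ of Bob, and
\begin{equation}\label{ot}
P_A\le\tfrac34,\qquad P_B\le\tfrac34+\tfrac14\Delta .
\end{equation}

\subsection{Concealing of the commitment}
The erased copy of $c$ is independent of $b$ unless both bits of some pair survive. They do so with probability $1-(3/4)^3=37/64$. Thus
\begin{equation}\label{con}
P_{con}\le\tfrac12+\tfrac{37}{128}=\tfrac{101}{128}<0.7891 .
\end{equation}

\subsection{Binding of the commitment}
Condition on the classical data of the commit phase, with no multiphoton signal selected. Give Bob a purification and write the joint state as $\Psi=\sum_u\ket u\Psi_u$, where $u\in\{*,0,1\}^6$. To open $b$, he measures operators $E_{c,g}\ge0$ with $c\in C_b$, $g\in\{\pm1\}^6$ and $\sum E_{c,g}\le I$. He succeeds with probability
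\[
p_b=\sum_{c,g}\bra\Psi\Big(\bigotimes_{r=1}^6A_{c_r,g_r}\Big)\otimes E_{c,g}\ket\Psi .
\]
For $W\subseteq\{1,\dots,6\}$, let $\mathcal K(c,W)$ be the set of strings with $u_r=1-c_r$ on $W$ and $u_r\in\{*,c_r\}$ elsewhere. For fixed $c$ these sets partition all strings. By (\ref{one}), the $(u,v)$ entry of the tensor product has modulus $1/64$ if $u$ and $v$ lie in the same set, and is zero otherwise.

Suppose positive weights $z_b(u)$ satisfy
\begin{equation}\label{cert}
\sum_{u\in\mathcal K(c,W)}\frac1{z_b(u)}\le64\qquad\text{for all }c\in C_b\text{ and all }W .
\end{equation}
Two applications of the Cauchy--Schwarz inequality give
\begin{align*}
p_b&\le\frac1{64}\sum_{c,g}\sum_W\Big(\sum_{u\in\mathcal K(c,W)}\|E_{c,g}^{1/2}\Psi_u\|\Big)^2\\
&\le\sum_{c,g}\sum_uz_b(u)\,\|E_{c,g}^{1/2}\Psi_u\|^2\ \le\ \sum_uz_b(u)\,\|\Psi_u\|^2 .
\end{align*}

To choose the weights, let each of the three pairs of $u$ that contains no $*$ vote for its parity. Put $z_b(u)=1.29$, $0.77$ or $0.25$ according as $b$ wins, ties or loses the vote. We check (\ref{cert}).
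\begin{enumerate}
\item If $W$ is empty, there are $37$ wins and $27$ ties. The sum is $37/1.29+27/0.77<63.8$.
\item If $|W|=1$, the affected pair either abstains or votes against $b$. The other two pairs give $b$ zero, one or two votes in $9$, $6$ and $1$ ways. There are $8$ wins, $15$ ties and $9$ losses, and the sum is $8/1.29+15/0.77+9/0.25<61.7$.
\item If $|W|\ge2$, there are at most $16$ terms, each at most $4$.
\end{enumerate}
Since $z_0(u)+z_1(u)=1.54$ for all $u$, we obtain $(p_0+p_1)/2\le0.77$. Including the multiphoton event,
\begin{equation}\label{bind}
P_{bind}\le0.77+0.23\cdot6\Delta .
\end{equation}

\subsection{Choice of parameters}
Table~\ref{tab} evaluates (\ref{err})--(\ref{con}) and (\ref{bind}). In both rows the abort probability (\ref{abort}) is below $10^{-4}$. At higher loss, $\Delta$ is kept fixed by taking $\mu\propto\eta$ and $N\propto\eta^{-2}$. Dark counts then raise the error rate but do not affect the cheating bounds. With a single-photon source, $\Delta=0$ and signals can simply be sent until $k$ are detected.

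\begin{table}[htbp]
\centering
\caption{Upper bounds for $K=100$, $\varepsilon_0=0.3\%$ and $d=10^{-7}$.}\label{tab}
\begin{tabular}{cccccccc}
\toprule
$\eta$&$\mu$&$N$&$\varepsilon_1$&$P_A$&$P_B$&$P_{con}$&$P_{bind}$\\
\midrule
$0.8$&$0.008$&$3.6\times10^4$&$0.31\%$&$0.75$&$0.753$&$0.7891$&$0.786$\\
$0.1$&$0.001$&$2.3\times10^6$&$0.46\%$&$0.75$&$0.753$&$0.7891$&$0.786$\\
\bottomrule
\end{tabular}
\end{table}

\section{Protocols with optimal security}
In this section the loss is arbitrary and $d=\varepsilon_0=0$. We return to errors in Section~\ref{disc}. Closeness refers to trace distance.

\begin{Theorem}\label{main}
Let $\Pi$ be a two-party quantum protocol with finitely many rounds, finite-dimensional registers, and classical inputs and outputs. For all $\eta>0$ and $\epsilon>0$ there is a protocol $\Pi'$, using boundedly many pulses and only the apparatus of Section~\ref{cond}, with the following properties.
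\begin{enumerate}
\item For all inputs, the honest outputs of $\Pi'$ and $\Pi$ are $\epsilon$-close.
\item For each party there is a simulator that turns any attack on $\Pi'$ into an attack on $\Pi$, in which the attacker may cause an abort. The joint states of the honest party's input and output and the attacker's systems are $\epsilon$-close in the two cases.
\end{enumerate}
The simulator works message by message, so the second property also applies to protocols with separate commit and open phases.
\end{Theorem}

The proof uses a notion that abstracts the situation of Section~\ref{malB}.

\begin{Definition}[Table]
A table $(P,U,V)$ consists of a distribution $P$ on a finite set $X\times Y$ and subspaces $U\subseteq\mathbb C^X$ and $V\subseteq\mathbb C^Y$. The ideal table gives $(x,y)\sim P$ to honest parties. A malicious Bob instead either causes an abort or hands over a register supported on $U$, possibly entangled with his systems. This register is measured in the standard basis, and Alice receives the result $x$. The same holds for a malicious Alice with $V$ and $y$.

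The table is realizable if, for every $\epsilon>0$, some protocol with our apparatus imitates the ideal table in the sense of Theorem~\ref{main}.
\end{Definition}

Simulation errors add when ideal tables, called one after another, are replaced by their realizations. A construction may therefore call any bounded number of realizable tables. Enlarging $U$ or $V$ preserves realizability. So does the product $(P\times P',U\otimes U',V\otimes V')$, for which the simulator hands over the two registers together.

\subsection{From pulses to a qubit}
Let $S\subset\mathbb C$ be finite with $|S|\ge2$. For $t,r\in S$ put $\omega_t=\sqrt{1+|t|^2}$ and define states of two time bins by
\[
\psi_t=\frac{t\ket0+\ket1}{\omega_t},\qquad e_r=\frac{\ket0-\bar r\ket1}{\omega_r},\qquad\text{so that}\quad\langle e_r|\psi_t\rangle=\frac{t-r}{\omega_t\omega_r}.
\]

\begin{Protocol}\label{p4}
Alice sends up to $N$ pulses, each in a mode $\psi_t$ with uniform $t$. Bob directs half of each pulse to a monitoring detector. He attenuates the other half by a factor $\tau$ and passes the mode $e_r$, with uniform $r$, to his second detector. He announces the first pulse for which only the second detector fires, and the parties output its $t$ and $r$. If there is none, they abort.
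\end{Protocol}

\begin{Lemma}\label{qubit}
The table with $P(t,r)\propto|\langle e_r|\psi_t\rangle|^2$, in which $U$ and $V$ both consist of the functions $t\mapsto(\alpha+\beta t)/\omega_t$ on $S$, is realizable.
\end{Lemma}
\begin{proof}
Take $\mu=\tau^2$, $N=\lceil\tau^{-7/2}\rceil$ and $n_0=\lceil\tau^{-1/2}\rceil$, and let $\tau\to0$. Given $t$ and $r$, an honest pulse is accepted with probability
\[
e^{-\eta\mu/2}\big(1-e^{-\tau\eta\mu|\langle e_r|\psi_t\rangle|^2/2}\big).
\]
Its average is of order $\tau^3$. Hence the abort probability tends to zero and the output distribution tends to $P$.

Against Bob, the simulator draws the photon numbers and aborts if any exceeds one. This has probability at most $N\mu^2/2\to0$. For each pulse it prepares $|S|^{-1/2}\sum_t\ket t\psi_t$, and sends either the photon or the vacuum, as drawn. It hands over the first register of the announced pulse, which is supported on $U$.

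Against Alice, let $h=\eta_D/2$ and $\kappa=\tau h/(1-h)\le\tau$. Let $\hat n$ count all photons in a pulse, and $\hat n_r$ those in mode $e_r$. Given $r$, Bob's acceptance operator is
\[
F_r=(1-h)^{\hat n}\big[1-(1-\kappa)^{\hat n_r}\big].
\]
Define $G_r=(1-\kappa n_0)\,\kappa\,(1-h)^{\hat n}\,\hat n_r\,\mathbf 1[\hat n\le n_0]$. For integers $0\le n\le n_0$ we have $(1-\kappa n_0)\kappa n\le1-(1-\kappa)^n\le\kappa n$. Therefore
\begin{equation}\label{lin}
0\le F_r-G_r\le\kappa n_0F_r+(1-h)^{n_0}I .
\end{equation}
On states of $n$ photons, the expectation of $\hat n_r$ is $n$ times the probability that one given photon is in mode $e_r$. So there is a completely positive map $\mathcal E$ from a pulse to a qubit, independent of $r$, with $\mathcal E^\dagger(\ket{e_r}\bra{e_r})=G_r$. It measures $\hat n$, keeps one photon, and applies a weight depending on $\hat n$. Put $J=|S|^{-1/2}\sum_r\ket r\bra{e_r}$, whose range is $V$.

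The simulator applies an instrument with three branches to each pulse. The first rejects the pulse, with effect $I-|S|^{-1}\sum_rF_r$. The second aborts, with effect $|S|^{-1}\sum_r(F_r-G_r)$. The third accepts and hands over $J\mathcal E(\cdot)J^\dagger$, which yields $r$ with effect $G_r/|S|$. This agrees with the real protocol except in the second branch. At most one pulse is ever accepted, so by (\ref{lin}) that branch has total probability at most $\kappa n_0+N(1-h)^{n_0}\to0$.
\end{proof}

\subsection{Tested post-selection}
Let $(P,U,V)$ be a table and let $f:X\to\mathbb C$ satisfy $|f|\le1$. Write $C=\{x:f(x)\ne0\}$, and assume $q=\sum_{x,y}|f(x)|^2P(x,y)>0$.

\begin{Protocol}[Alice filters by $f$]\label{p5}
Bob secretly draws $T$ uniformly from $\{1,\dots,L\}$. The parties call the table repeatedly, and abort if $M$ calls do not suffice. After each call Alice declares it kept with probability $|f(x)|^2$. At each of the first $T-1$ kept calls, Bob asks for $x$ and aborts unless $x\in C$ and $P(x,y)>0$. At the $T$-th kept call he tells her to stop, and both output their values from that call.
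\end{Protocol}

\begin{Lemma}\label{filter}
Put $V_x=\{v\in V:\ v(y)=0\text{ whenever }P(x,y)=0\}$. If $(P,U,V)$ is realizable, then so is
\[
\Big(|f|^2P/q,\ \ fU,\ \ V'=\sum_{x\in C}V_x\Big)
\]
on $C\times Y$. The same holds with the parties exchanged.
\end{Lemma}
\begin{proof}
Honest parties pass every test and obtain the stated distribution. For fixed $L$, their abort probability tends to zero as $M\to\infty$.

Against Bob, the simulator applies the diagonal Kraus operators $f$ and $\sqrt{1-|f|^2}$ to each register that he supplies, and declares the call kept on the first outcome. It measures the register if he asks for $x$, and hands it over if he stops. The register is then supported on $fU$, and the simulation is exact.

Against Alice, let $Q$ project onto the orthogonal complement of $V'$ in $V$. Let $R_x$ project onto the span of those $y$ for which Bob rejects the answer $x$. For $x\in C$, the form $\bra vR_x\ket v$ on $V$ has kernel $V_x\subseteq V'$. For any other answer, $R_x=I$. By finite dimension there is a $\gamma>0$, independent of $L$ and $M$, such that
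\begin{equation}\label{gap}
\bra vR_x\ket v\ge\gamma\bra vQ\ket v\qquad\text{for all }v\in V\text{ and all answers }x .
\end{equation}
Consider the run in which Bob tests every kept call, postponing the measurement of $y$ until Alice has answered. Let $\rho_j$ be the subnormalized state of his register when the $j$-th kept call is declared. The same state occurs in the protocol whenever $T\ge j$. Alice's answer splits $\rho_j$ into positive parts supported on $V$. By (\ref{gap}), the first failed test is the $j$-th with probability at least $\gamma\operatorname{tr}Q\rho_j$. These events are disjoint, so $\sum_j\operatorname{tr}Q\rho_j\le1/\gamma$.

The simulator plays Bob up to the $T$-th kept call and measures $\{Q,I-Q\}$ on that register. It aborts on outcome $Q$. Otherwise it hands over the register, now supported on $V'$. Outcome $Q$ has probability $L^{-1}\sum_{j\le L}\operatorname{tr}Q\rho_j\le1/(\gamma L)$. By the gentle measurement lemma, the simulation error is $O((\gamma L)^{-1/2})$.
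\end{proof}

\subsection{From a qubit to arbitrary measurements}
The next proof encodes a vector by the roots of a polynomial, as in Majorana's representation of symmetric states \cite{Majorana}.

\begin{Lemma}\label{any}
Fix two POVMs with finitely many outcomes on $\mathbb C^D$, $D\ge2$. The following ideal resource can be imitated with arbitrarily small error. Honest parties receive the outcomes of the two POVMs on a maximally entangled state. A malicious party either aborts or supplies the $D$-dimensional system on which the honest party's POVM is measured.
\end{Lemma}
\begin{proof}
Refine the POVMs to nonzero rank-one elements $\bar a_xa_x^{\mathsf T}$ and $\bar b_yb_y^{\mathsf T}$. We may assume that no two $b_y$ are parallel, since parallel elements can be merged and later separated by a local coin. The resource is the table
\begin{equation}\label{target}
P(x,y)=|a_x^{\mathsf T}b_y|^2/D,\quad U=\{(a_x^{\mathsf T}v)_x\},\quad V=\{(b_y^{\mathsf T}v)_y\},
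\end{equation}
where $v$ ranges over $\mathbb C^D$. Indeed, $v\mapsto(a_x^{\mathsf T}v)_x$ is an isometry onto $U$, and likewise for $V$.

Let $m=|X|$ and choose distinct numbers $t_x$. Let $p_0$ be the $\mathbb C^D$-valued polynomial of degree below $m$ with $p_0(t_x)=a_x$. Choose a vector $w$ with $w^{\mathsf T}b_y\ne0$ for all $y$, and put
\[
p(t)=p_0(t)+\lambda w\prod_x(t-t_x),\qquad q_y(t)=p(t)^{\mathsf T}b_y=c_y\prod_{l=1}^m(t-r_{y,l}).
\]
As $\lambda\to\infty$, the monic polynomial $q_y/c_y$ tends to $\prod_x(t-t_x)$. Fix $\lambda$ so large that every $q_y$ has $m$ distinct roots. We have $q_y(t_x)=a_x^{\mathsf T}b_y$, and the $a_x$ span $\mathbb C^D$. Hence no two $q_y$ are proportional, and the tuples $r_y=(r_{y,1},\dots,r_{y,m})$ are distinct. Let $S$ consist of all $t_x$ and all $r_{y,l}$.

We apply Lemma~\ref{filter} repeatedly, scaling each filter so that $|f|\le1$ and enlarging subspaces where convenient.
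\begin{enumerate}
\item Start from Lemma~\ref{qubit}. Alice filters by $\omega_t$ and Bob by $\omega_r$. Take the product of $m$ copies of the result. Then $P\propto\prod_l|t_l-r_l|^2$ on $S^m\times S^m$, and $U$ and $V$ consist of the polynomials of degree at most one in each variable.

\item Alice filters by the indicator of $t_1=\dots=t_m$. Call the common value $t$. Now $U$ consists of polynomials in $t$ of degree at most $m$. An element of $V_t$ vanishes whenever some $r_l=t$. Since $|S|\ge2$, it is divisible by each $t-r_l$, and so is a multiple of their product. Thus $V$ is spanned by the functions $r\mapsto\prod_l(t-r_l)$, $t\in S$.

\item Bob filters by the function equal to $c_y$ at $r_y$ and zero elsewhere, and renames $r_y$ as $y$. Then $P(t,y)\propto|q_y(t)|^2$. The space $V$ is spanned by the vectors $(b_y^{\mathsf T}p(t))_y$, so it lies in the $V$ of (\ref{target}). An element of $U_y$ has degree at most $m$ and vanishes at the $m$ distinct roots of $q_y$, so it is a multiple of $q_y$. Thus $U\subseteq\{t\mapsto p(t)^{\mathsf T}v:\ v\in\mathbb C^D\}$.

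\item Alice filters by the indicator of $\{t_x\}$ and renames $t_x$ as $x$. Since $p(t_x)=a_x$, we obtain (\ref{target}).\qedhere
\end{enumerate}
\end{proof}

\subsection{From one measurement to a whole protocol}
\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Pi$ have $R$ alternating steps on registers of qubits. Identify the two input sets with cyclic groups.

\emph{Removing private memory.} Define a protocol $\Pi_1$ in which one register $Z$ travels back and forth. It holds the message and one slot for each party's memory. After each step of $\Pi$, the acting party appends $\sigma$ qubits $\ket0$ to its memory, applies a fresh secret random Clifford unitary, and puts the result in its slot. At its next step it undoes the unitary, measures the $\sigma$ qubits, and aborts unless all are zero. This is the Clifford authentication code \cite{ABE}. Honest runs of $\Pi_1$ and $\Pi$ agree.

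Attacks on $\Pi_1$ are simulated as in \cite{DNS}. The simulator fills the honest party's slot with half of a maximally entangled state. When the slot returns, it tests for that state and aborts if the test fails. To compare the two cases, expand the attacker's dilated operation as $\sum_O O\otimes W_O$ over the Pauli operators $O$ on the slot. The simulator accepts the term $O=I$ and aborts on the others, with no cross terms. In $\Pi_1$, averaging over the Clifford group also removes the cross terms, and replaces each $O\ne I$ by a uniform non-identity Pauli operator \cite{ABE}. Such an operator passes the check with probability at most $2^{-\sigma}$. The total simulation error is therefore at most $R2^{-\sigma}$.

\emph{Measuring in advance.} In port-based teleportation the parties share $L$ maximally entangled pairs. The sender measures her input together with her halves and obtains an index $i$. The receiver keeps his $i$-th half and applies no correction. For fixed input dimension, the resulting channel tends to the identity in diamond norm as $L\to\infty$ \cite{IH,BK}.

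Form nodes $(\alpha',\beta',i_1,\dots,i_\ell)$ of depth $0\le\ell<R$. Here $\alpha',\beta'$ range over the two input sets, and each $i_j$ over $\{1,\dots,L\}$. Attach to every node of positive depth a maximally entangled pair of copies of $Z$. Each party draws one Clifford unitary for each of its steps, and a uniform pad, $s_A$ or $s_B$.

At every node of depth $\ell-1$, the party acting in step $\ell$ does the following. It applies step $\ell$ of $\Pi_1$, with input $\alpha'-s_A$ or $\beta'-s_B$, to its half of that node's pair, or to a blank register if $\ell=1$. If $\ell<R$, it teleports the result using its halves of the pairs at the $L$ children. It records the index, any abort, and any classical output.

Different nodes use disjoint registers, and the true input plays no role. Including the random draws, each party therefore performs one fixed POVM on its half of one maximally entangled state. The protocol $\Pi'$ is as follows.
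\begin{enumerate}
\item The parties obtain the outcomes of these two POVMs by Lemma~\ref{any}.
\item With inputs $\alpha$ and $\beta$, they announce $\alpha'=\alpha+s_A$ and $\beta'=\beta+s_B$. The current node is $(\alpha',\beta')$.
\item In step $\ell$, the acting party reads its record at the current node. It aborts if the record says so, and produces the recorded output if there is one. If $\ell<R$, it announces the recorded index, and both move to that child.
\end{enumerate}

Replace Step 1 by the ideal resource. Honest parties then run $\Pi_1$ along one path, with $R-1$ approximate teleportations. This gives the first property.

A malicious party supplies all of the honest party's halves. Records off the path are never used, so those measurements can be omitted. Each measurement on the path can be postponed until its node is reached. The announced masked input is uniform and independent of the true input, and all operations on the path use the true input. What remains is the honest party of $\Pi_1$ behind an interface that needs none of its secrets. The interface stores the supplied registers, announces a uniform masked input, passes in the register at the node named by the attacker, and teleports each outgoing $Z$. It is an exact simulator for $\Pi_1$.

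Composing the simulators gives the second property. We choose $\sigma$ and $L$ first, and then the accuracy in Lemma~\ref{any}, so that the total error is below $\epsilon$.
\end{proof}

\begin{Corollary}
For all $\eta>0$ and $\epsilon>0$, the apparatus of Section~\ref{cond} gives protocols with honest failure probability at most $\epsilon$, whose cheating probabilities exceed the following values by at most $\epsilon$:
\begin{enumerate}
\item the optimal value $0.739\ldots$ for bit commitment;
\item the optimal value $1/\sqrt2$ for strong coin flipping;
\item the optimal value $1/2$ for weak coin flipping;
\item $3/4$ for OT, even if Bob only has to guess the parity of the two messages.
\end{enumerate}
\end{Corollary}
\begin{proof}
Apply Theorem~\ref{main} to the protocols of \cite{CK11}, \cite{CK09} and \cite{Mochon}. For OT, apply it to the construction of \cite{Sikora}, which turns weak coin flipping with cheating probability $p$ into OT with cheating probability $(1+p)/2$ under the parity definition. The option to abort does not help an attacker, who could instead send dummy messages and ignore the replies.
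\end{proof}

\section{Discussions}\label{disc}
Theorem~\ref{main} is a feasibility result. The number $n$ of pulses that it uses is far beyond any experiment. Channel noise cannot weaken its security, since the attacker already controls the channel. If errors change each use of the apparatus by at most $\xi$ in diamond norm, all probabilities change by at most $n\xi$. A positive error rate is thus allowed, but it shrinks with $\epsilon$. We have not shown that the optimal values can be approached at a fixed error rate. Protocols~\ref{p2} and~\ref{p3} are the ones suited to present apparatus.

In the single-qubit model of \cite{Berlin,Chailloux}, Lemma~\ref{qubit} holds exactly if the parties repeat until Bob finds the outcome $e_r$. The construction then needs no knowledge of $\eta$. This answers the question of \cite{AMS,Chailloux,Sikora} on the best loss-tolerant bias, provided an arbitrarily small honest failure probability is allowed.

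Protocol~\ref{p2} does not hide the parity of the messages, which Bob learns by announcing the discarded bin as $i$. Its guarantee is for the definition of \cite{CKS,Amiri}, whereas the value $0.9268$ of \cite{Sikora} also holds for the parity definition. The fourth item of the corollary improves that value under the same definition. We do not determine the optimum for OT. Theorem~\ref{main} shows that any value attained with ideal apparatus can also be approached with weak coherent pulses.

\section{Conclusion}
From signals of three weak coherent pulses we obtain oblivious transfer with cheating probability below $0.753$, and bit commitment and coin flipping below $0.790$, in the presence of loss and error. By testing post-selected data, the same kind of apparatus can imitate any finite two-party quantum protocol with classical inputs and outputs. Loss, multiphoton emission and the lack of quantum memory therefore do not raise the optimal cheating probability of these tasks.

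\begin{thebibliography}{99}
\bibitem{Mayers} D. Mayers, Phys. Rev. Lett. 78 (1997) 3414.
\bibitem{LC} H.-K. Lo, H. F. Chau, Phys. Rev. Lett. 78 (1997) 3410.
\bibitem{Lo} H.-K. Lo, Phys. Rev. A 56 (1997) 1154.
\bibitem{Mochon} C. Mochon, Quantum weak coin flipping with arbitrarily small bias, arXiv:0711.4114.
\bibitem{Kitaev} A. Kitaev, Quantum coin-flipping, talk at QIP 2003.
\bibitem{CK09} A. Chailloux, I. Kerenidis, Optimal quantum strong coin flipping, FOCS 2009.
\bibitem{CK11} A. Chailloux, I. Kerenidis, Optimal bounds for quantum bit commitment, FOCS 2011.
\bibitem{CKS} A. Chailloux, I. Kerenidis, J. Sikora, Lower bounds for quantum oblivious transfer, Quantum Inf. Comput. 13 (2013).
\bibitem{Amiri} R. Amiri et al., Imperfect 1-out-of-2 quantum oblivious transfer, arXiv:2007.04712.
\bibitem{Berlin} G. Berl\'in, G. Brassard, F. Bussi\`eres, N. Godbout, Fair loss-tolerant quantum coin flipping, arXiv:0904.3945.
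\bibitem{AMS} N. Aharon, S. Massar, J. Silman, A family of loss-tolerant quantum coin flipping protocols, arXiv:1006.1121.
\bibitem{Chailloux} A. Chailloux, Improved loss-tolerant quantum coin flipping, arXiv:1009.0044.
\bibitem{Ma} J. Ma, F. Guo, Q. Yang, Y. Li, Q. Wen, coin flipping protocol with EPR pairs (2011), as reported in \cite{Sikora}.
\bibitem{Sikora} J. Sikora, On the existence of loss-tolerant quantum oblivious transfer protocols, arXiv:1009.2735.
\bibitem{BCKD} M. Bozzio, U. Chabaud, I. Kerenidis, E. Diamanti, Quantum weak coin flipping with a single photon, arXiv:2002.09005.
\bibitem{Pappa} A. Pappa, A. Chailloux, E. Diamanti, I. Kerenidis, Practical quantum coin flipping, arXiv:1106.1099.
\bibitem{Vajner} D. A. Vajner et al., Single-photon advantage in quantum cryptography beyond QKD, arXiv:2412.14993.
\bibitem{Bozzio} M. Bozzio et al., Multiphoton and side-channel attacks in mistrustful quantum cryptography, arXiv:2103.06970.
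\bibitem{SY} Y.-Q. Song, L. Yang, Practical quantum oblivious transfer and bit commitment protocols, arXiv:1501.04957.
\bibitem{Stroh} L. Stroh et al., Non-interactive XOR quantum oblivious transfer, arXiv:2209.11300.
\bibitem{SYK} T. Sasaki, Y. Yamamoto, M. Koashi, Nature 509 (2014) 475.
\bibitem{IH} S. Ishizaka, T. Hiroshima, Phys. Rev. Lett. 101 (2008) 240501.
\bibitem{BK} S. Beigi, R. K\"onig, New J. Phys. 13 (2011) 093036.
\bibitem{Vaidman} L. Vaidman, Phys. Rev. Lett. 90 (2003) 010402.
\bibitem{Buhrman} H. Buhrman et al., Quantum communication complexity advantage implies violation of a Bell inequality, PNAS 113 (2016) 3191.
\bibitem{ABE} D. Aharonov, M. Ben-Or, E. Eban, Interactive proofs for quantum computations, ICS 2010.
\bibitem{DNS} F. Dupuis, J. B. Nielsen, L. Salvail, Actively secure two-party evaluation of any quantum operation, CRYPTO 2012.
\bibitem{Majorana} E. Majorana, Nuovo Cimento 9 (1932) 43.
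\end{thebibliography}
\end{document}
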